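\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{oq}[theorem]{Open Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\vol}{\mathcal{V}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\Pen}{\mathrm{Pen}}
\newcommand{\dev}{\mathrm{dev}}

\title{Super-Quadratic Hardness of Sparsest Cut in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abboud, Cohen-Addad and Klein [STOC 2020] solved Sparsest Cut in planar graphs with unit vertex weights in $\tilde O(n^{5/2})$ time, proved an $\Omega(n^{2-\eps})$ lower bound under the $(\min,+)$-Convolution conjecture, and asked for the true exponent. That conjecture has since been refuted.

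We give a reduction that reaches the exponent $5/2$. An $O(n^{5/2-\eps})$ algorithm for unit vertex weights would solve Min-Weight $10$-Clique on $N$ vertices in $O(N^{10-4\eps+\eta})$ time, for every $\eta>0$. Under the combinatorial $k$-Clique hypothesis, the $\tilde O(n^{5/2})$ algorithm therefore has the optimal exponent among combinatorial algorithms. The same holds for the bound $\tilde O(n^{3/2}W)$ at every polynomial total weight $W\ge n$.

We also restore the quadratic lower bound for unrestricted algorithms, by a reduction from the satisfiability of Boolean formulas of subexponential size. Both reductions apply to Minimum Quotient Cut and Minimum Bisection as well.
\end{abstract}

\section{Introduction}

\paragraph{Exact Cuts in Planar Graphs.}
Finding a sparsest cut is NP-hard in general. In a planar graph some optimal cut is a simple cycle of the dual, and this leads to algorithms that are polynomial in the size of the graph and its total vertex weight. This paper is about the exponent of that polynomial.

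\begin{definition}[The Three Cut Problems]
Let $G=(V,E)$ have $n$ vertices, positive integer edge costs of total $C$, and positive integer vertex weights $w$ of total $W$. For $\emptyset\ne S\subsetneq V$, let $\cost(S)$ be the total cost of the edges leaving $S$. \emph{Sparsest Cut} and \emph{Minimum Quotient Cut} minimize, respectively, the \emph{sparsity} and the \emph{quotient}
\[
\frac{\cost(S)}{w(S)\,w(V-S)}
\qquad\text{and}\qquad
\frac{\cost(S)}{\min\{w(S),w(V-S)\}} .
\]
\emph{Minimum Bisection} minimizes $\cost(S)$ subject to $w(S)=W/2$.
\end{definition}

Rao~\cite{Rao87,Rao92} designed approximation algorithms for planar inputs, and Park and Phillips~\cite{PP93} gave the first exact algorithm, with a stated running time of $\tilde O(n^2W)$. Abboud, Cohen-Addad and Klein~\cite{ACK20} used separators to solve the first two problems in $\tilde O(n^{3/2}W)$ time, which is $\tilde O(n^{5/2})$ for unit weights (see also Section~\ref{sec:upper}). Their main theorem is a lower bound: a truly subquadratic algorithm for any of the three problems, in planar graphs with unit vertex weights and $C=n^{O(1)}$, gives a truly subquadratic algorithm for $(\min,+)$-Convolution. They left the exponent open, and noted that they had no candidate instances needing more than quadratic time. We are not aware of later work that narrows this gap.

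\begin{oq}
Does Sparsest Cut in planar graphs with unit vertex weights need super-quadratic time? Is the exponent $5/2$ the right one?
\end{oq}

Our main result is a reduction that reaches $5/2$. It starts from \emph{Min-Weight $k$-Clique}: given a graph on $N$ vertices with integer edge weights of absolute value $N^{O(1)}$, find the least total weight of a $k$-clique.

\begin{theorem}\label{thm:main}
Let $0<\eps\le1$. Suppose that Sparsest Cut, Minimum Quotient Cut or Minimum Bisection has an $O(n^{5/2-\eps})$ time algorithm for planar graphs with unit vertex weights and $C=n^{O(1)}$. Then for every $\eta>0$, Min-Weight $10$-Clique has an $O(N^{10-4\eps+\eta})$ time algorithm.
\end{theorem}

This is the case $\mu=1$ of a statement that follows the bound $n^{3/2}W$ over the whole range of polynomial weights.

\begin{theorem}\label{thm:weights}
Let $\mu\ge1$ be real, let $0<\eps\le1$, and let $k=6+\lceil4\mu\rceil$. Suppose that one of the three problems has an $O(n^{3/2+\mu-\eps})$ time algorithm for planar graphs with $W\le n^\mu$ and $C=n^{O(1)}$. Then for every $\eta>0$, Min-Weight $k$-Clique has an $O(N^{k-4\eps+\eta})$ time algorithm.
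\end{theorem}

The \emph{combinatorial $k$-Clique hypothesis} (see, e.g.,~\cite{ABV15}) says that no combinatorial algorithm detects a $k$-clique in $O(N^{k-\eps})$ time, for any $k\ge3$ and $\eps>0$. As usual, ``combinatorial'' is an informal term that excludes algebraic methods such as fast matrix multiplication. The best combinatorial algorithms we know of save only subpolynomial factors~\cite{AFKLM24,CLW26}. Our reduction is combinatorial, and so is the algorithm of~\cite{ACK20}. Under this hypothesis, then, the combinatorial complexity of Sparsest Cut and Minimum Quotient Cut in planar graphs is $n^{3/2\pm o(1)}W$, and it is $n^{5/2\pm o(1)}$ for unit weights.

The theorems themselves apply to all algorithms. For example, an $\tilde O(nW)$ algorithm of any kind would solve Min-Weight $10$-Clique in $O(N^{8+\eta})$ time. Alman and Vassilevska Williams~\cite{AV26} recently beat $N^{10}$ for this problem by algebraic means, but we know of no algorithm that comes close to $N^8$.

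\paragraph{Hardness for Unrestricted Algorithms.}
The same work~\cite{AV26} solves $(\min,+)$-Convolution in truly subquadratic time, so the reduction of~\cite{ACK20} no longer supports a quadratic lower bound. The Strong Exponential Time Hypothesis cannot serve as a replacement, because it has fallen together with ETH (see~\cite{MIT26}).

\begin{oq}
Is there still a reason to believe that every exact algorithm for Sparsest Cut in planar graphs needs nearly quadratic time?
\end{oq}

We give one. A \emph{formula} below is a De Morgan formula, that is, a binary tree of AND and OR gates with literals at the leaves.

\begin{theorem}\label{thm:formula}
Let $0<\eps\le1$. Suppose that one of the three problems has an $O(n^{2-\eps})$ time algorithm for planar graphs with unit vertex weights and $C=n^{O(1)}$. Then there is a $\delta>0$ such that the satisfiability of formulas with $N$ variables and at most $2^{\delta N}$ leaves can be decided in $O(2^{(1-\eps/3)N})$ time.
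\end{theorem}

To our knowledge, no $O((2-\eps)^N)$ algorithm is known even for formulas of arbitrary polynomial size. Abboud, Hansen, Vassilevska Williams and Williams~\cite{AHVW16} based the hardness of Edit Distance on this kind of assumption. They also showed that a deterministic algorithm refuting it would imply strong formula lower bounds.

\paragraph{What Remains Open.}
We determine the exponent only for combinatorial algorithms, and only conditionally. For unrestricted algorithms, our results place the exponent of unit-weight Sparsest Cut between $\max\{2,\alpha/4\}$ and $5/2$. Here $\alpha<10$ is the exponent of Min-Weight $10$-Clique, and the term $2$ assumes that formula satisfiability is hard. Like~\cite{ACK20}, we use polynomially large edge costs. Unlike the graphs in~\cite{ACK20}, ours have large treewidth. Super-quadratic hardness requires this, since dynamic programming handles unit weights and bounded treewidth in $O(n^2)$ time.

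\paragraph{Techniques.}
Two dual cycles that cross can exchange their pieces at no cost. This makes it hard for a cycle to remember anything while it passes other cycles. We use a grid with one shortcut in each cell, and let the lowest bits of the enclosed weight count the shortcuts taken. An exchange then produces one path with two shortcuts and one with none, and both are rejected. A $b\times b$ grid can thus hold an arbitrary cost matrix.

With unit weights there is a second obstacle. The path from entry $i$ to exit $j$ encloses about $ij$ cells, and this product destroys any other information kept in the weight. For Theorem~\ref{thm:main} we cancel the product one digit at a time, with a hierarchy of grids. Theorem~\ref{thm:formula} needs too many grids to count shortcuts in all of them. There we make the unwanted weight equal to a quadratic cost, so that it is small for every cheap cycle.

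Several ingredients come from earlier work. Two heavy vertices and a large additive edge cost force exact balance, as in~\cite{ACK20}. Grids in which a path pays according to the area below it were used by Abboud and Dahlgaard~\cite{AD16}. Testing equality with a sum and a sum of squares goes back to Behrend~\cite{Beh46}; see~\cite{ALW14,ABHS19} for its use in reductions. Splitting a clique into three groups is due to Ne\v{s}et\v{r}il and Poljak~\cite{NP85}, and formulas are encoded by monotone paths in~\cite{AB18}.

\section{Sparsest Cut, Minimum Quotient Cut and Minimum Bisection on a Cylinder}\label{sec:necklace}

We write $[a]=\{0,\dots,a-1\}$ and work on a word RAM. An algorithm ``for $C=n^{O(1)}$'' is assumed to meet its time bound for every fixed polynomial bound on $C$. Both of our reductions pass through the following object, and this section contains all the planar arguments they need.

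\begin{definition}[Necklace]
A \emph{necklace} has $r\ge2$ \emph{layers} in cyclic order, with a \emph{step} between each layer and the next.
\begin{itemize}
\item A layer has \emph{positions} $0,1,\dots$, and each position has one or more \emph{wires}. A wire has an integer \emph{load} and a cost in $\Z\cup\{\infty\}$. The loads within a layer are distinct, and wires in higher positions have larger loads.
\item A step has positive integer parameters $(B,b,b',\gamma)$. The layer before it has $Bb$ positions and the layer after it has $Bb'$. Its \emph{moves} are the triples $(P,i,j)\in[B]\times[b]\times[b']$. Such a move leads from position $Pb+i$ to position $Pb'+j$ and has load
\[
\gamma\,\bigl(Pbb'+(i+1)(j+1)\bigr).
\]
\item A step is \emph{marked} or \emph{plain}. In a marked step, each move has an arbitrary cost in $\Z\cup\{\infty\}$. In a plain step, $B=1$ and the cost of a move is minus its load.
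\end{itemize}
A \emph{route} consists of one wire in each layer and, in each step, a move between the positions of the two chosen wires. Its load and cost are the sums over these wires and moves.

The \emph{size} of a necklace is its number of wires and moves. Its \emph{volume} is the sum of $\gamma B(b+b')^2$ over the steps, plus the sum over the layers of the difference between the largest and the smallest load.
\end{definition}

\begin{lemma}\label{lem:planar}
Let a necklace have $r$ layers, $\kappa$ marked steps, size $\sigma$ and volume $\vol$, and let $T,\theta\in\Z$. Put $H=17r2^\kappa\vol$. For any $n$ with $2\sigma+2\le n\le2H$, one can construct with $\tilde O(n)$ arithmetic operations a number $\Gamma$ and a planar graph with $n$ vertices and total weight $2H$, such that:
\begin{enumerate}
\item[(a)] If some route has load $T$ and cost at most $\theta$, then some bisection has cost at most $\Gamma$.
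\item[(b)] If some cut has sparsity at most $\Gamma/H^2$, then there are an integer $z\ge0$ and a route of load $T+z$ and cost at most $\theta-z$. If all steps are marked, then $z=0$.
\end{enumerate}
All weights and costs are positive integers. The costs are bounded by a fixed polynomial in $H$, $|\theta|$ and the largest absolute value of a finite cost in the necklace.
\end{lemma}

The range for $n$ is nonempty because $\sigma\le\vol+r$, and $n=2H$ gives unit weights. A bisection of cost at most $\Gamma$ has quotient at most $\Gamma/H$, and a cut of quotient at most $\Gamma/H$ has sparsity at most $\Gamma/H^2$. So the lemma serves all three problems at once.

\subsection{Proof of Lemma~\ref{lem:planar}: From necklaces to planar graphs}

Shift the loads in each layer so that the smallest is $0$, and adjust $T$. All routes now have load in $[0,\vol]$. We may assume $0\le T\le\vol$, since otherwise a path with $\Gamma=0$ satisfies the lemma. Replace $\infty$ by $1+|\theta|$ plus the sum of the absolute values of all finite costs. A route of cost at most $\theta$ cannot use a wire or move with this cost. Let $\Lambda=2^\kappa$, and let $D$ be the maximum of $b+b'$ over the steps.

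\paragraph{The Network.}
A \emph{diamond} of shape $b\times b'$ has vertices $(h,c)$ for $0\le h\le b$ and $0\le c\le b'$, and arcs $(h,c)\to(h-1,c)$ and $(h,c)\to(h,c+1)$. Up to translation, we draw $(h,c)$ at the point $(\lambda(c-h),\,c+h)$, where $\lambda=\lfloor D/(b+b')\rfloor$. For $i\in[b]$ and $j\in[b']$, \emph{entry $i$} is the vertex $(i+1,0)$, \emph{exit $j$} is the vertex $(0,j+1)$, and \emph{cell $(i,j)$} is the quadrilateral with bottom corner $(i,j)$. In a marked step, every cell also has a \emph{shortcut} arc $(i+1,j)\to(i,j+1)$, which splits it into an upper and a lower triangle. See Figure~\ref{fig:diamond}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\fill[gray!25] (0,0)--(-2,2)--(0,4)--(2,4)--(3,3)--cycle;
\foreach \h in {0,...,3} \draw (-\h,\h)--(4-\h,4+\h);
\foreach \k in {0,...,4} \draw (\k,\k)--(\k-3,\k+3);
\foreach \h in {1,2,3} \draw (-5,\h)--(-\h,\h);
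\foreach \k in {1,...,4} \draw (\k,\k)--(6,\k);
\draw[line width=2pt,->] (-5,2)--(-2,2)--(0,4)--(2,4)--(3,3)--(6,3);
\node[left] at (-5,2) {entry $1$};
\node[right] at (6,3) {exit $2$};
\end{tikzpicture}
\caption{A $3\times4$ diamond. Only the shortcut of cell $(1,2)$ is shown. Below the bold path lie $2\cdot3$ cells, minus one upper triangle.}
\label{fig:diamond}
\end{figure}

Divide the cylinder $(\mathbb R/2rD\Z)\times\mathbb R$ into $2r$ vertical strips of width $D$, one for each layer and each step, in their cyclic order. In the strip of a step, stack $B$ diamonds in disjoint vertical ranges, numbered upwards from $0$, with all vertices at integer abscissas. Entry $i$ and exit $j$ of diamond $P$ correspond to positions $Pb+i$ and $Pb'+j$. Each wire becomes an arc from the exit for its position in the previous step to the entry for its position in the next step. The wires of a layer cross its strip in order of load, without meeting. In the two neighbouring strips they run horizontally, with the wires of one position side by side.

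This drawing has no crossings. Every arc runs from left to right and has a positive integer \emph{width}, its horizontal extent. A \emph{tour} is a directed cycle that goes around the cylinder once. There is at least one, through the lowest wires. So the two ends of the cylinder lie in distinct faces, which we call the bottom and top \emph{poles}.

We now place mass on the cylinder.
\begin{itemize}
\item In the strip of a layer, the gap between two consecutive wires gets $\Lambda$ times the difference of their loads.
\item Each cell gets $\Lambda\gamma$. Number the marked steps $0,\dots,\kappa-1$. In marked step $\tau$, the upper triangle gets $2^\tau$ of this mass and the lower triangle gets the rest.
\end{itemize}
The total mass $W_0$ is at most $\Lambda\vol$. A face outside the diamonds extends horizontally into the strip of a layer, so it is a pole or contains a gap. Hence every face other than a pole has positive integer mass, and there are at most $2\sigma+2$ faces. The \emph{area} of a tour is the mass below it.

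Each arc has a \emph{base cost} and a \emph{fine}, which are zero except as follows.
\begin{itemize}
\item The base cost of a wire is its cost. The base cost of the shortcut in cell $(i,j)$ of diamond $P$ is the cost of the move $(P,i,j)$. In a plain step, the base cost of $(h,c)\to(h,c+1)$ is $-\gamma h$.
\item A wire is fined $x$ if it ends at entry $x$ of a diamond in a marked step, and a further $x'$ if it starts at exit $x'$ of such a diamond. The shortcut in cell $(i,j)$ is fined $(\kappa+1)D-i-j$.
\end{itemize}
Let $A$ be $1+|\theta|$ plus the sum of the absolute base costs. The cost $c(e)$ of an arc is its base cost plus $A$ times its fine. Finally, put
\[
\Phi=\kappa(\kappa+1)D,\qquad \Theta=A\Phi+\theta,\qquad T'=\Lambda T-(\Lambda-1).
\]

\begin{claim}\label{cl:tour}
If there is a route as in (a), then some tour has area $T'$ and cost at most $\Theta$. If there is such a tour, then there is a route as in (b).
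\end{claim}

\begin{proof}
A path from entry $x$ to exit $x'$ of a diamond stays within $h\le x+1$ and $c\le x'+1$. So it can use the shortcut of cell $(i,j)$, or pass above that cell, only if $i\le x$ and $j\le x'$. In a plain step its base cost is $-\gamma$ times the number of cells below it. Call the path \emph{honest} if it uses the shortcut of cell $(x,x')$ in a marked step, or visits $(x+1,x'+1)$ in a plain step. The honest path is unique, and its base cost is the cost of the corresponding move. The mass below it in the strip of the step is $\Lambda$ times the load of that move, minus $2^\tau$ in marked step $\tau$.

Given a route as in (a), follow honest paths. This tour has area $\Lambda T-\sum_\tau2^\tau=T'$, fine $\Phi$, and base cost at most $\theta$.

Conversely, take a tour of area $T'$ and cost at most $\Theta$. Its base cost exceeds $\theta-A$, so its fine is at most $\Phi$. Every shortcut is fined more than $\kappa D$, so the tour uses at most $\kappa$ shortcuts. The two triangles of a cell lie on the same side of the tour unless their shortcut is used. Reducing the area modulo $\Lambda$ therefore gives
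\[
\sum_{\text{shortcuts used}}2^{\tau}\equiv 2^\kappa-1\pmod{2^\kappa}.
\]
The left side has at least $\kappa$ ones in binary. A sum of at most $\kappa$ powers of two has $\kappa$ ones only if it has $\kappa$ distinct terms. So the tour uses exactly one shortcut in each marked step. Its fine is then $\Phi+\sum\bigl((x-i)+(x'-j)\bigr)$, summed over the marked steps, and every term is nonnegative. Hence the tour is honest in all marked steps.

Consider the route with the same wires. Let $z\ge0$ be the sum, over the plain steps, of $\gamma$ times the number of cells that are below the honest path but not below the tour. The area of the tour is $\Lambda(\text{load}-z)-(\Lambda-1)$, so the route has load $T+z$. The base cost of the tour is at most $\theta$, and it equals the cost of the route plus $z$.
\end{proof}

\paragraph{The Graph.}
Let $G$ be the planar dual of the network. The weight of a face is its mass, plus $H-T'$ for the bottom pole and $H-W_0+T'$ for the top pole. Since $|T'|,W_0\le\Lambda\vol$, the weights are positive, and they sum to $2H$. Put
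\[
C_0=1+|\Theta|+\sum_e|c(e)|,\qquad \beta=4C_0H^2,\qquad \Gamma=2rD\beta+\Theta .
\]
The edge dual to the arc $e$ gets the positive cost $\beta\cdot\mathrm{width}(e)+c(e)$. We merge parallel edges by adding their costs, and discard loops. The faces below a tour of area $T'$ and cost at most $\Theta$ form a bisection of cost at most $\Gamma$. With Claim~\ref{cl:tour}, this proves (a) for $G$. The next claim proves (b).

\begin{claim}
If a cut $S$ of $G$ has sparsity at most $\Gamma/H^2$, then its arcs form a tour of area $T'$ and cost at most $\Theta$.
\end{claim}

\begin{proof}
Let $\ell\ge1$ be the total width of the cut arcs, so that $\cost(S)\ge\beta\ell-C_0\ge\beta\ell/2$. Below, a \emph{line} is a vertical line at a non-integer abscissa.

Suppose first that the poles are on the same side, say outside $S$. Spread the mass of each gap, cell and triangle within it, uniformly over its range of abscissas. A line meets at most $b+b'$ cells of a diamond, and each cell has width $2\lambda\ge D/(b+b')$. So the mass per unit of abscissa is at most $\Lambda\vol/D$ everywhere. A line that meets a face of $S$ must cross a cut arc, so the abscissas of such lines have measure at most $\ell$. Thus $w(S)\le\Lambda\vol\ell/D$, and the sparsity is at least
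\[
\frac{\beta\ell/2}{(\Lambda\vol\ell/D)\cdot2H}=\frac{\beta D}{4\Lambda\vol H}>\frac{4rD\beta}{H^2}\ge\frac{\Gamma}{H^2},
\]
a contradiction.

So $S$ separates the poles. Every line crosses a cut arc, and hence $\ell\ge2rD$. If $w(S)\ne H$, then $w(S)\,w(V-S)\le H^2-1$, and
\[
\cost(S)\le\Gamma-\Gamma/H^2\le\Gamma-3C_0<2rD\beta-C_0,
\]
which is impossible. Thus $w(S)=H$ and $\cost(S)\le\Gamma<\beta(2rD+1)-C_0$. It follows that $\ell=2rD$, and every line crosses exactly one cut arc.

Each vertex of the network meets an even number of cut arcs, and no two cut arcs can end at the same vertex. So wherever one cut arc ends, another begins. The cut arcs therefore form a tour, and the faces below it are the side of the bottom pole. Balance gives area $T'$, and $\cost(S)\le\Gamma$ gives cost at most $\Theta$.
\end{proof}

\paragraph{Splitting the Weights.}
While there are fewer than $n$ vertices, take one unit of weight from a vertex of weight at least $2$ and give it to a new leaf, attached to that vertex by an edge of cost $\Gamma+1$. A cut of sparsity at most $\Gamma/H^2$ has cost at most $\Gamma$, so it contains none of these edges. Properties (a) and (b) are preserved, and Lemma~\ref{lem:planar} follows. \qed

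\section{Lower Bounds from Clique}\label{sec:clique}

\subsection{Preliminaries for the reduction}

We first show that a necklace can combine arbitrary cost tables with an arbitrary linear equation, in spite of the products $(i+1)(j+1)$ in its loads.

\begin{definition}[The Ring Problem]
The input consists of tables $F_1,\dots,F_m\colon[K]^p\times[K]^p\to\Z\cup\{\infty\}$, vectors $g_1,\dots,g_m\in\Z^p$ with entries of absolute value at most $U$, and an integer $\theta$. Decide whether there are strings $X_1,\dots,X_m\in[K]^p$ such that, with $X_{m+1}=X_1$,
\[
\sum_{t=1}^m\langle g_t,X_t\rangle=0
\qquad\text{and}\qquad
\sum_{t=1}^mF_t(X_t,X_{t+1})\le\theta .
\]
\end{definition}

\begin{lemma}\label{lem:ring}
Let $m$ and $p$ be constants. From a Ring instance one can construct, in $O(K^{2p+2})$ time, an integer $T$ and a necklace with $O(1)$ steps, all marked, of size $O(K^{2p+2})$ and volume $O(K^{2p+2}+KU)$. The answer is yes if and only if some route has load $T$ and cost at most $\theta$. Every cost in the necklace is $0$, $\infty$ or an entry of a table.
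\end{lemma}

\begin{proof}
Replace each $X_t$ by $2p$ consecutive strings: its $p$ cyclic rotations, each followed by its \emph{complement}, in which every digit $x$ becomes $K-1-x$. Tie these strings together by tables with values $0$ and $\infty$. Each of them determines $X_t$, so $F_t$ can be placed between the last string for $X_t$ and the first string for $X_{t+1}$.

Every digit $x$ of $X_t$ is now the first digit of a rotation. Its term $gx$ in the equation can be charged to that first digit if $g\ge0$. If $g<0$, then up to a constant it equals $|g|$ times the first digit of the complement. Thus the equation prescribes the value of $\sum_X g_Xx_1$. Here $X$ runs over the new strings, $x_1$ is the first digit of $X$, and $0\le g_X\le U$.

The positions of each layer will be all strings of a fixed length in lexicographic order, with one wire each. Each new string $X$ gets a layer, in which the load is the base-$K$ value of $X$ plus $g_Xx_1$. This is strictly increasing and has range at most $K^p+KU$.

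Between consecutive strings $X=x_1\cdots x_p$ and $Y=y_1\cdots y_p$ we put $2p$ steps. The first $p$ insert $y_t$ right after $x_t$, for $t=1,\dots,p$. This leads to the layer of the strings $x_1y_1\cdots x_py_p$, whose wires get the table entry for $(X,Y)$ as their cost. The other $p$ steps delete $x_p,x_{p-1},\dots,x_1$, in this order. All remaining wires cost $0$.

Consider one of these steps. Suppose that $a$ digits precede the inserted or deleted digit and $s$ digits follow it. Inserting $y_t$ has $(a,s)=(2t-1,\,p-t)$, and deleting $x_t$ has $(a,s)=(2t-2,\,p-t+1)$. In both cases
\begin{equation}\label{eq:width}
a+2s\le2p .
\end{equation}
Let $b=K^s$. We use parameters $(K^a,b,Kb,1)$ for an insertion and $(K^a,Kb,b,1)$ for a deletion. The shorter string is a pair $(P,i)\in[K^a]\times[b]$, and the longer one is a triple $(P,d,i)$ with $d\in[K]$. Moves between $(P,i)$ and $(P,d,i)$ cost $0$, and all other moves cost $\infty$. An allowed move has load
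\[
PKb^2+f(d,i),\qquad\text{where } f(d,i)=(i+1)(db+i+1).
\]
To cancel $f$, the step contributes the load
\[
\psi(P,d,i)=3Kb^2(KP+d)+2Kb\,i-f(d,i)
\]
to the layer of the longer string. This function is strictly increasing in lexicographic order. Indeed, $f(d,i+1)-f(d,i)=db+2i+3<2Kb$ for $i\le b-2$, and $2Kb\,i-f(d,i)$ always lies in $[-Kb^2,2Kb^2)$. Every layer strictly between $X$ and $Y$ receives one such contribution, except the middle layer, which receives the sum of two. So we have defined a necklace. By~\eqref{eq:width}, a step and its function $\psi$ add $O(K^{a+2s+2})=O(K^{2p+2})$ to the size and the volume.

Routes of finite cost correspond to assignments of finite cost, and the costs agree. In such a route, the load of a move plus $\psi$ is a linear form in the digits. The total load strictly between the layers of $X$ and $Y$ is therefore $\ell_1(X)+\ell_2(Y)$, for linear forms $\ell_1,\ell_2$ that depend only on $K$ and $p$. Hence the load of the route is
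\[
\sum_X\ell(X)+\sum_Xg_Xx_1
\]
for a single linear form $\ell$. The strings come in complementary pairs, so the first sum is a constant. Let $T$ be this constant plus the prescribed value of the second sum.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:weights}: The bound $n^{3/2}W$}

Let the input graph have vertex set $[N]$ and edge weights $\omega$. Set $\omega(u,v)=\infty$ if $u=v$ or $uv$ is not an edge, and let $\omega_{\max}$ be the largest finite $|\omega(u,v)|$. By binary search it suffices to decide whether some $k$-tuple of vertices has total weight at most a given $\theta$.

Let $q=\lceil4\mu\rceil$. We view the tuple as three pairs $a_1,a_2,a_3\in[N]^2$ and $q$ single vertices $d_1,\dots,d_q$. Put $N_1=\lceil N^{4\mu-q+1}\rceil\le N$ and $N_2=\dots=N_q=N$. By trying $\lceil N/N_1\rceil$ groups of candidates for $d_1$, and renaming vertices, we may assume that $d_j\in[N_j]$ for all $j$.

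\paragraph{The Reduction.}
Fix a large even constant $p$ and let $K=\lceil(2N)^{2/p}\rceil$. We read a string in $[K]^p$ as a pair of numbers in $[K^{p/2}]\supseteq[2N]$. Let $h=\binom q2$, and list the pairs $j<j'$ of indices in $\{1,\dots,q\}$. The ring consists of three consecutive segments
\[
Y_{s,0},\,Y_{s,1},\,\dots,\,Y_{s,2h}\qquad(s=1,2,3).
\]
Using infinite table entries, we require $Y_{s,2t}\in[N]^2$ for all $t$. If $(j,j')$ is the $t$-th pair in the list, we also require both differences
\[
Y_{s,2t-1}-Y_{s,2t-2}\qquad\text{and}\qquad Y_{s,2t-1}-Y_{s,2t}
\]
to lie in $[N_j]\times[N_{j'}]$. The two coordinates of such a difference are called \emph{copies} of $d_j$ and $d_{j'}$. Each $d_j$ has $\lambda=6(q-1)$ copies, which we denote $d_{j,1},\dots,d_{j,\lambda}$.

Let $R_1=1$ and $R_{j+1}=\lambda N_jR_j$. The equation of the Ring instance is
\begin{equation}\label{eq:copies}
\sum_{j=1}^qR_j\Bigl(\sum_{i=1}^\lambda d_{j,i}-\lambda d_{j,1}\Bigr)=0 .
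\end{equation}
It is linear in the digits, and its coefficients satisfy $KU=O(R_qK^{p/2})=O(N^{4\mu})$. With $A=1+|\theta|+k^2\omega_{\max}$, we add to the tables the penalty
\begin{equation}\label{eq:penalty}
A\sum_{j=1}^q\Bigl(\sum_{i=1}^\lambda d_{j,i}^2-\lambda d_{j,1}^2\Bigr).
\end{equation}
This is possible because each copy is a function of two consecutive strings.

The \emph{encoding} of a tuple is the assignment $Y_{s,2t}=a_s$ and $Y_{s,2t-1}=a_s+(d_j,d_{j'})$, where $(j,j')$ is the $t$-th pair. In an encoding, any two of the $k$ vertices can be read from two consecutive strings. Indeed, $(Y_{s,2t-2},Y_{s,2t-1})$ shows $a_s$, $d_j$ and $d_{j'}$, and the three junctions between segments show $(a_1,a_2)$, $(a_2,a_3)$ and $(a_3,a_1)$. For each of the $\binom k2$ pairs of places in the tuple, choose one table that shows both, and add to it the weight $\omega$ of the two vertices it reads.

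\paragraph{Correctness of the Reduction.}
An encoding satisfies~\eqref{eq:copies}, has penalty zero, and costs exactly the weight of its tuple.

Conversely, take an assignment that satisfies~\eqref{eq:copies} and costs at most $\theta$. The $j$-th bracket in~\eqref{eq:copies} has absolute value less than $\lambda N_j$. The first nonzero bracket would have to be divisible by $\lambda N_j$, so all brackets vanish. The penalty~\eqref{eq:penalty} then equals $A\sum_{j,i}(d_{j,i}-d_{j,1})^2$, and by the choice of $A$ it must be zero. So all copies of each $d_j$ agree, which also gives $Y_{s,2t}=Y_{s,2t-2}$. The assignment is therefore the encoding of a tuple of weight at most $\theta$.

\paragraph{Running Time.}
We have $K^{2p+2}=O(N^{4+4/p})$. Lemma~\ref{lem:ring} gives a necklace with $O(1)$ steps and size $\sigma=O(N^{4+4/p})$, for which $H=O(N^{4+4/p}+N^{4\mu})$. Apply Lemma~\ref{lem:planar} with
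\[
n=\max\bigl\{2\sigma+2,\ \lceil(2H)^{1/\mu}\rceil\bigr\}=O(N^{4+4/p}).
\]
The graph has $W=2H\le n^\mu$ and $C=n^{O(1)}$. For $\mu=1$ its vertex weights are all $1$. Every step is marked, so solving any of the three cut problems decides the Ring instance. The total time is
\[
\tilde O\bigl(N^{q-4\mu}\cdot N^{(4+4/p)(3/2+\mu-\eps)}\bigr)=\tilde O\bigl(N^{k-4\eps+(6+4\mu)/p}\bigr).
\]
Taking $p>(6+4\mu)/\eta$ proves both theorems. \qed

\section{Lower Bound from Formula Satisfiability}\label{sec:formula}

Each marked step doubles the total weight in Lemma~\ref{lem:planar}, so we cannot spend one on every leaf of a formula. The necklace in this section has only two. Its route will stay close to an integer parabola, whose three parameters encode three quarters of the variables. The last quarter is encoded by choices among parallel wires. The small offset between the route and the parabola evaluates the formula.

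\subsection{Preliminaries for the reduction}

A \emph{maze} of even length $\tau$ is a set of integer points $(t,l)$ with $0\le t\le\tau$ and $l\equiv t\pmod2$, whose only points at times $t=0$ and $t=\tau$ have $l=0$. Some points are \emph{doors}, each labelled by a literal. A \emph{walk} is a sequence $l_0,\dots,l_\tau$ such that every $(t,l_t)$ is in the maze and $|l_t-l_{t-1}|=1$. It is \emph{open} under a truth assignment if all doors on it have true literals. A \emph{zigzag} is a maze that consists of the points $(t,\,t\bmod2)$.

\begin{lemma}\label{lem:maze}
Given $K\ge1$ and a formula with $s$ leaves, one can construct a maze with $0\le l\le4s-3$ and length between $(2K+2)s$ and $(2K+2)s+8s^2$. Each leaf owns a translated zigzag of length $2K+2$, and the interiors of these zigzags occupy disjoint times. Make any one interior point of each zigzag a door with the literal of its leaf. Then an assignment has an open walk if and only if it satisfies the formula.
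\end{lemma}

\begin{proof}
A leaf is a zigzag. For an AND gate, concatenate the two mazes. For an OR gate, let the subformulas have $s_1,s_2$ leaves and mazes of lengths $\tau_1,\tau_2$. Append a zigzag of length $\tau_2$ to the first maze and translate the result by $(4s_1,0)$. Prepend a zigzag of length $\tau_1$ to the second and translate the result by $(4s_1,4s_1)$. Join $(0,0)$ to the two starting points by a zigzag and a diagonal, and join the two endpoints symmetrically. The two translated mazes are at vertical distance at least $3$, so a walk must traverse one of them entirely. The gate adds $8s_1\le8s$ to the length.
\end{proof}

Next we define a linear form and a quadratic form that together recognize parabolas. Let $m\ge4$ be a power of two, so that $\rho=(m^2-1)/3$ is an integer. For numbers $x_0,\dots,x_m,y$, write $\bar x_0=-x_0$ and $\bar x_m=-x_m$, and put
\begin{align*}
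\Lin&=2\sum_{t=0}^mx_t+(m+2)\,\bar x_m+(\rho+1)\,y+(m+\rho+1)\,\bar x_0,\\
Q&=m\rho\sum_{t=1}^m(x_t-x_{t-1})^2-(\rho+1)(y+\bar x_m)^2-\rho(\rho+1)(y+\bar x_0)^2,\\
S(x)&=2\sum_{t=1}^{m-1}x_t-(m-1)(x_0+x_m).
\end{align*}
Let $\dev(x)$ be the squared Euclidean distance from the vector $(x_t-x_{t-1})_{t=1}^m$ to the plane of arithmetic progressions. It does not change when a polynomial in $t$ of degree at most two is added to $x$.

\begin{lemma}\label{lem:form}
We have
\begin{equation}\label{eq:dev}
\dev(x)=\sum_{t=1}^m(x_t-x_{t-1})^2-\frac{(x_m-x_0)^2}{m}-\frac{S(x)^2}{m\rho}.
\end{equation}
If $y$ and all $x_t$ have absolute value at most $M$, then
\begin{equation}\label{eq:Q}
|Q-m\rho\,\dev(x)|\le m^4M\,|\Lin| .
\end{equation}
\end{lemma}

\begin{proof}
The vectors $(1)_{t=1}^m$ and $(m+1-2t)_{t=1}^m$ form an orthogonal basis of the plane, with squared norms $m$ and $m\rho$. Their inner products with the vector of differences are $x_m-x_0$ and $S=S(x)$. This gives~\eqref{eq:dev}.

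Let $u=y-x_m$ and $v=y-x_0$. Then $x_m-x_0=v-u$ and $\Lin=S+u+\rho v$. Since $(\rho+1)(u^2+\rho v^2)=\rho(v-u)^2+(u+\rho v)^2$, we get
\[
Q-m\rho\,\dev(x)=S^2-(u+\rho v)^2=\Lin\cdot(S-u-\rho v).
\]
The last factor has absolute value at most $(4m+2+2\rho)M\le m^4M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:formula}: A quadratic lower bound}

Let the formula have $N$ variables and $s$ leaves. Fix a large constant $q$ and let $K=2^{\lceil N/(4q)\rceil}$. After padding, split the variables into $4q$ equal \emph{blocks} $(j,c)$, with $1\le j\le q$ and $c\in\{0,1,2,3\}$. We identify the assignments to a block with $[K]$. For large $N$ we can choose distinct odd primes $p_1,\dots,p_q\in(K,2K]$. Let $Z$ be their product.

Take the maze of Lemma~\ref{lem:maze}, of length $\tau$. If a leaf reads block $(j,c)$ with $c\le2$, place its door at a time $t\equiv c\pmod{p_j}$. Place the other doors at arbitrary interior points of their zigzags. Let $m$ be the least power of two with $m\ge2\tau+2q+4$. Extend the maze by a zigzag up to time $m/2$. Then add all points with $m/2<t<m$, $|l|\le m$ and $l\equiv t\pmod 2$, and finally the point $(m,0)$. All points of the extended maze have $|l|\le m$. Put
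\[
L=12(\rho+1)=4m^2+8,\qquad M=50m^4Z,\qquad Q_0=m^2\rho,
\]
\[
U=Q_0+sK^2+1,\qquad J=U(sK)^q,\qquad R=3J+8m^4M .
\]

\paragraph{The Steps.}
The necklace has $m+4$ layers, named in cyclic order
\[
x_0,\ x_1,\ \dots,\ x_m,\ \bar x_m,\ y,\ \bar x_0 .
\]
Each has $2M+1$ positions, and position $i$ stands for the \emph{value} $\xi=i-M$. Every step has $B=1$, so a move from value $\xi$ to value $\xi'$ has load $\gamma(\xi+M+1)(\xi'+M+1)$.

The steps $x_m\to\bar x_m$ and $\bar x_0\to x_0$ are marked and have $\gamma=1$. In them, a move with $\xi'\ne-\xi$ costs $\infty$. A move with $\xi'=-\xi$ has load $(M+1)^2-\xi^2$, and we let it cost minus its load.

All other steps are plain. The cross terms of $Q$ are
\[
-2m\rho\,x_{t-1}x_t,\qquad -2(\rho+1)\,\bar x_my,\qquad -2\rho(\rho+1)\,y\bar x_0,
\]
one for each plain step. We choose $\gamma$ so that this term is $-\gamma\xi\xi'$. All coefficients of $Q$ have absolute value at most $m^4$. Expanding the products shows that, in a route of finite cost, the moves have total load
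\begin{equation}\label{eq:moves}
-Q+\sum_{v}\chi_v(\xi_v),
\end{equation}
and their total cost is the negative of this. Here $\xi_v$ is the value in layer $v$, and $\chi_v$ is an integer polynomial of degree at most two. Its quadratic and linear coefficients have absolute value at most $m^4+1$ and $2m^4(M+1)$. So $\chi_v$ changes by at most $8m^4M$ between adjacent positions.

\paragraph{The Wires.}
Suppose that $\lambda_j$ leaves read block $(j,3)$. If the door of the $i$-th such leaf is at time $t$, then every position of layer $x_t$ gets $K$ wires, with \emph{labels} $0,\dots,K-1$. We write $d_{j,i}$ for the label that a route picks there. If $\lambda_j>0$, then layer $x_{m/2+j}$ gets labelled wires too, and we write $d_j$ for the label picked. (If $\lambda_j=0$, set $d_j=0$.) All other layers have one wire per position. Define
\[
\Low=U\sum_{j=1}^q(sK)^{j-1}\Bigl(\sum_{i=1}^{\lambda_j}d_{j,i}-\lambda_jd_j\Bigr),
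\qquad
\Pen=\sum_{j=1}^q\Bigl(\sum_{i=1}^{\lambda_j}d_{j,i}^2-\lambda_jd_j^2\Bigr).
\]
Each bracket in $\Low$ has absolute value less than $sK$, so $|\Low|<J$. Also $\Pen\ge-sK^2$.

Let $a_v$ be the coefficient of layer $v$ in $\Lin$, so that $1\le a_v\le m^2$. A wire of value $\xi$ in layer $v$ gets load $Ra_v\xi-\chi_v(\xi)$ and cost $\chi_v(\xi)$. If it has a label, we add that label's term of $\Low$ to the load and its term of $\Pen$ to the cost. Each label has a nonzero coefficient in $\Low$, so the wires of one position have distinct loads. From one position to the next, the load grows by at least $R-8m^4M-2J>0$. So this is a necklace.

Finally, we change the cost of a wire to $\infty$ if it violates one of these rules.
\begin{enumerate}
\item In layer $y$, the value is a multiple of $12$.
\item In layer $x_t$, the value is $Lh+l$ for an integer $h$ and a point $(t,l)$ of the maze. This representation is unique because $L>2m$.
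\item If that point is a door, then its literal is true. For this test, a block $(j,c)$ with $c\le2$ is assigned $(h\bmod p_j)\bmod K$, and a block $(j,3)$ is assigned the label of the wire.
\end{enumerate}
By~\eqref{eq:moves}, every route of finite cost has
\begin{equation}\label{eq:route}
\text{load}=R\cdot\Lin+\Low-Q,\qquad \text{cost}=Q+\Pen .
\end{equation}
We set $T=-Q_0$ and $\theta=Q_0$.

\paragraph{Correctness of the Reduction.}
The next two claims match the two parts of Lemma~\ref{lem:planar}.

\begin{claim}
If the formula is satisfiable, then some route has load $T$ and cost $\theta$.
\end{claim}

\begin{proof}
Fix a satisfying assignment. For $c=0,1,2$, use the Chinese Remainder Theorem to choose $h_c\in[Z]$ whose residue modulo each $p_j$ is the assignment to block $(j,c)$. Extend these three numbers by
\begin{equation}\label{eq:parabola}
h_t=h_0+t(h_1-h_0)+\binom t2(h_2-2h_1+h_0).
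\end{equation}
Then $|h_t|\le2m^2Z$. Since $p_j$ is odd, $t\equiv c\pmod{p_j}$ implies $h_t\equiv h_c\pmod{p_j}$.

Take an open walk $l_0,\dots,l_{m/2}$ and continue it by $l_{m-t}=-l_t$, so that $\sum_tl_t=0$. Let $x_t=Lh_t+l_t$, $\bar x_0=-x_0$ and $\bar x_m=-x_m$. Then $|x_t|\le10m^4Z$. The terms of $\Lin$ other than $(\rho+1)y$ sum to a multiple of $L=12(\rho+1)$, so a multiple $y$ of $12$ makes $\Lin=0$. The coefficients of those terms sum to $4m+\rho+5\le5(\rho+1)$, so $|y|\le M$.

Let every label be the assignment to its block. All three rules hold, and $\Low=\Pen=0$. By~\eqref{eq:dev} we have $\dev(x)=\dev(l)=m$, and then~\eqref{eq:Q} gives $Q=Q_0$. The claim follows from~\eqref{eq:route}.
\end{proof}

\begin{claim}
If for some $z\ge0$ a route has load $T+z$ and cost at most $\theta-z$, then the formula is satisfiable.
\end{claim}

\begin{proof}
Put $E=Q+z-Q_0$. From~\eqref{eq:route} and~\eqref{eq:Q} we get
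\[
E=R\cdot\Lin+\Low,\qquad E\le-\Pen<U,\qquad E>-U-m^4M\,|\Lin| .
\]
If $\Lin\ge1$, then $E>R-J>U$, which is false. If $\Lin\le-1$, then $(R-m^4M)\,|\Lin|<J+U\le2J$, which is also false. So $\Lin=0$.

Now $E=\Low$ is a multiple of $U$ with $|E|<U$, and hence $E=\Low=0$. The brackets in $\Low$ are smaller than $sK$ in absolute value, so they all vanish. It follows that $\Pen=\sum_{j,i}(d_{j,i}-d_j)^2$. Since $\Pen\le-E=0$, we have $d_{j,i}=d_j$ for all $i$ and $j$. Moreover $Q=Q_0-z\le Q_0$, so~\eqref{eq:Q} gives $\dev(x)\le m$.

Write $x_t=Lh_t+l_t$ as in rule~2. The differences of $x$ are within $\sqrt m\le m$ of an arithmetic progression, so the third differences of $x$ have absolute value at most $4m$. Those of $l$ have absolute value at most $8m$. As $L>12m$, the third differences of the integer sequence $h$ vanish. Thus~\eqref{eq:parabola} holds, and $\dev(l)=\dev(x)\le m$.

We have $l_0=l_m=0$, and $L$ divides $(\rho+1)y$ by rule~1. Reducing $\Lin=0$ modulo $L$ shows that $L$ divides $2\sum_tl_t$. This number has absolute value at most $2m^2<L$, so it is zero. Now~\eqref{eq:dev} gives $\sum_t(l_t-l_{t-1})^2\le m$. All $m$ differences are odd, so each is $\pm1$, and $l$ is a walk.

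Assign $(h_c\bmod p_j)\bmod K$ to block $(j,c)$ for $c\le2$, and $d_j$ to block $(j,3)$. A door for block $(j,c)$ with $c\le2$ lies at a time $t\equiv c\pmod{p_j}$, where $h_t\equiv h_c\pmod{p_j}$. So rule~3 tests every door on the walk against this one assignment. The walk is open, and by Lemma~\ref{lem:maze} the formula is satisfied.
\end{proof}

\paragraph{Running Time.}
Apply Lemma~\ref{lem:planar} with $n=2H$. The graph has unit vertex weights and $C=n^{O(1)}$. By the two claims, solving any of the three cut problems decides satisfiability. The necklace has $m+4$ layers, two marked steps and volume $m^{O(1)}MR$. Since $s,K\le m$ and $Z\le(2K)^q$,
\[
n\le m^{O(1)}\,(4s)^q\,K^{2q},
\]
where the constant in the exponent of $m$ is absolute. Let $\delta=1/q^2$ and $s\le2^{\delta N}$. As $m=O(sK+s^2+q)$, for large $N$ we get $n\le2^{N/2+O(N/q)}$, again with an absolute constant. Building and solving the instance takes time $2^{(1-\eps/2+O(1/q))N}$. This is $O(2^{(1-\eps/3)N})$ once $q$ is large enough. \qed

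\section{The Matching Algorithm for Sparsest Cut and Minimum Quotient Cut}\label{sec:upper}

Our tightness statements use the $\tilde O(n^{3/2}W)$ algorithm of~\cite{ACK20}, which builds on~\cite{PP93}. Haunert, K\"onen, R\"oglin and Stuck~\cite{HKRS26} observed that the partial sums of weights along an optimal cycle can leave the range $[-W,W]$ used in~\cite{PP93}, and they enlarged this range by a factor of $n$. We record here that computing modulo $W$ avoids that loss.

We use two known facts about a connected plane graph~\cite{PP93,Patel13}. First, some optimal cut is a simple cycle of the dual. Second, the darts of the dual can be given integer weights, opposite on the two darts of an edge, whose sum along any simple cycle is plus or minus the weight that it encloses.

For $y\in\Z_W=\{0,\dots,W-1\}$, let $\varphi(y)$ be $y(W-y)$ or $\min\{y,W-y\}$, according to the problem. Then $\varphi(-y)=\varphi(y)$ and $\varphi(y+y')\le\varphi(y)+\varphi(y')$ in $\Z_W$. The inequality follows from concavity when $y+y'\le W$, and by passing to $W-y$ and $W-y'$ otherwise. A closed walk of cost $c$ and weight $y\ne0$ in $\Z_W$ decomposes into simple cycles and pairs of opposite darts. By subadditivity, one of these cycles is a cut of value at most $c/\varphi(y)$.

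Consequently, one run of Dijkstra's algorithm from $(v,0)$, on the pairs (dual vertex, weight modulo $W$), finds a cut at least as good as every simple cycle through $v$. This takes $\tilde O(nW)$ time. As in~\cite{ACK20}, we do this for the $O(\sqrt n)$ vertices of a balanced separator~\cite{LT79}, delete them, and recurse with the same dart weights. The total time is $\tilde O(n^{3/2}W)$.

\end{document}
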